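\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathbb R}
\newcommand{\ga}{\gamma}
\newcommand{\KK}{\mathbb K}
\newcommand{\M}{\widetilde M}
\newcommand{\Minfty}{\widetilde M(\infty)}
\newcommand{\NN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{Thermostats and Weyl manifolds with negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian thermostats, Weyl connections, Anosov flows, visibility}
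\subjclass{37D20, 37D40, 53C18}

\begin{abstract}
A Gaussian thermostat on a closed manifold of any dimension is an Anosov flow if its Weyl connection has negative sectional curvature. This answers a question of Wojtkowski. Its orbits have the visibility property, so the flow is topologically mixing. The fundamental group is word-hyperbolic, so no torus carries a negatively curved Weyl connection. These results extend to arbitrary forces orthogonal to the velocity. In addition, on a flat torus of dimension at least three, only constant fields give nonpositive Weyl curvature.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

A Gaussian thermostat describes a particle that is driven by an external field while a friction term keeps its speed fixed. Its trajectories are the geodesics of a Weyl connection, and one hopes that negative curvature of this connection has the consequences it has in Riemannian geometry. The difficulty is that the flow need not preserve a volume or a symplectic form, and parallel transport does not preserve length. We show that the expected consequences hold nonetheless.

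The approach comes from the study of magnetic flows on surfaces by Hasselblatt and Wang \cite{HW}. They separate a Jacobi field into an orthogonal part, which is governed by convexity, and a tangential part, which is recovered by integrating a twist. They then read the dynamics off a boundary at infinity. For thermostats the required convexity is found in the \emph{adjoint} Jacobi equation.

\subsection{Main results}

Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension $n\ge2$ with sectional curvature $K$, and all data are smooth. The \emph{Gaussian thermostat} of a vector field $E$ is the flow on $T^1M$ given by
\begin{equation}\label{eq:gauss}
\nabla_{\dot\ga}\dot\ga=E-\ip E{\dot\ga}\dot\ga .
\end{equation}
The \emph{Weyl sectional curvature} of a plane $\Pi$ with orthonormal basis $v,e$ is
\begin{equation}\label{eq:weyl}
\widehat K(\Pi)=K(\Pi)-\ip{\nabla_vE}v-\ip{\nabla_eE}e-|E_{\Pi^\perp}|^2,
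\end{equation}
where a subscript denotes orthogonal projection.

Wojtkowski \cite{W2,W3} showed that $\widehat K<0$ gives a dominated splitting with exponential growth and decay of volumes. For $n=2$ this is the Anosov property. For $n\ge3$ he obtained the Anosov property from the stronger inequality
\begin{equation}\label{eq:old}
\widehat K(\Pi)+\tfrac14|E_\Pi|^2<0 .
\end{equation}
His work \cite{W2,W3,W4} left three questions open for $n\ge3$. Does $\widehat K<0$ suffice for the Anosov property? Can $\widehat K<0$ occur on a torus? On a flat torus, does $\widehat K\le0$ force $E$ to be constant? The answers are yes, no, and yes.

For the first two questions we allow any \emph{thermostat} $\nabla_{\dot\ga}\dot\ga=F(\dot\ga)$ with $F(v)\perp v$. Definition~\ref{def:curv} assigns to it a curvature $\KK$. This equals $\widehat K$ for \eqref{eq:gauss}, and it equals the magnetic curvature $K+\mu^2$ in the setting of \cite{HW}.

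\begin{definition}[Curvature conditions]
We consider three conditions on a thermostat.
\begin{enumerate}[label=\textbf{\upshape(T\arabic*)}]
\item\label{T1} $\KK\le0$;
\item\label{T2} \ref{T1}, and no adjoint Jacobi field (Definition~\ref{def:adjoint}) has constant nonzero length;
\item\label{T3} $\KK<0$.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:convex}, \ref{T3} implies \ref{T2}. We prove the following, with $n\ge3$ in all but the first item.

\begin{description}
\item[Anosov property (Theorem~\ref{thm:anosov})] Given \ref{T1}, the flow is Anosov if and only if \ref{T2} holds. In particular, $\widehat K<0$ implies that \eqref{eq:gauss} is Anosov.
\item[Topology (Theorem~\ref{thm:topology})] If \ref{T2}, then the universal cover $\M$ is diffeomorphic to $\re^n$ and $\pi_1(M)$ is word-hyperbolic. So $M$ is not a torus.
\item[Visibility (Theorem~\ref{thm:visibility})] If \ref{T2}, then the boundary $\Minfty$ is a sphere, and each ordered pair of distinct boundary points is joined by exactly one orbit.
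\item[Dynamics (Theorem~\ref{thm:dynamics})] If \ref{T2}, then the flow is topologically mixing, has one closed orbit in each nontrivial free homotopy class, and is orbit-equivalent to the geodesic flow of any negatively curved metric on $M$.
\item[Rigidity (Theorem~\ref{thm:rigidity})] If $K\ge0$ and $\widehat K\le0$, then $E$ is parallel.
\end{description}

We do not decide whether a manifold with $\widehat K<0$ must carry a Riemannian metric of negative curvature, except for orientable 3-manifolds (Corollary~\ref{cor:topology}).

\subsection{Organization of this article}

Section~\ref{s:background} derives the Jacobi equation and its adjoint. Section~\ref{s:main} begins with the convexity lemma. It gives a hyperbolic splitting for the adjoint equation, which duality and the twist turn into the Anosov splitting. The same lemma makes the weak stable and unstable leaves transverse to the fibers of $T^1M$. The large-scale geometry and the remaining dynamical statements follow from this transversality.

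Section~\ref{s:rigidity} proves the rigidity theorem and can be read independently. Section~\ref{s:examples} shows that our hypothesis is weaker than \eqref{eq:old}, even if one is free to change the metric conformally.

\subsection{Some prior works on thermostats and Weyl connections}

In nonequilibrium statistical mechanics, thermostatted systems are often treated as if they were transitive Anosov flows \cite{GC}. This motivates the search for criteria that can be checked.

\cite{W1} gives such criteria for magnetic flows and Gaussian thermostats. \cite{W2,W3} introduce Weyl geometry into the subject and prove the results quoted above. \cite{PW} gives further criteria in terms of metric connections with torsion. When $E$ is locally a gradient, the linearized flow is conformally symplectic \cite{WL}, which ties contraction rates to expansion rates. For a general field the adjoint equation takes the place of this symmetry.

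\cite{W4} classifies the nonpositively curved Weyl connections in the standard conformal class of $S^1\times S^{n-1}$. It does the same for flat tori under an additional integrability hypothesis, which Theorem~\ref{thm:rigidity} removes. \cite{TW} treats homogeneous connections.

Much more is known for surfaces. There $\KK$ is the thermostat curvature that appears in \cite{DP,MP,EM}, and \cite{EM} studies the linearized flow through its action on covectors, as we do. For Anosov flows on circle bundles over surfaces, orbit-equivalence to a geodesic flow, up to finite covers, is due to Ghys \cite{Ghys}.

Theorem~\ref{thm:anosov} is a counterpart of Eberlein's criterion for geodesic flows \cite{Eberlein}. The passage from the absence of bounded solutions to exponential estimates goes back to \cite{SS,Mane}. Theorem~\ref{thm:topology} is in the spirit of \cite{Klingenberg}. For magnetic flows, quasigeodesic behavior and orbit-equivalence are in \cite{Grognet}. The route from the boundary through visibility and axes to periodic orbits follows \cite{HW}.

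\section{Background}\label{s:background}

\subsection{Thermostats and their curvature}

Let $\pi\colon T^1M\to M$ be the footpoint projection and $\NN\to T^1M$ the vector bundle with fibers $\NN_v=v^\perp$. A section $F$ of $\NN$ defines a flow $f_t$ on $T^1M$ by
\[
\nabla_{\dot\ga}\dot\ga=F(\dot\ga).
\]
We call the curves $\ga$ orbits as well, and we write $\ga_v$ for the one with $\dot\ga_v(0)=v$.

For a field $y\perp\dot\ga$ along an orbit, $y'$ denotes the component of $\nabla_{\dot\ga}y$ orthogonal to $\dot\ga$. This derivative is compatible with the metric. It extends to endomorphisms of $\NN$ by $B'y=(By)'-By'$.

Let $\sigma\mapsto v(\sigma)$ be a curve in $T^1M$, and put $J=\partial_\sigma\pi v$ and $W=\nabla_\sigma v\in v^\perp$. The component of $\nabla_\sigma F(v)$ orthogonal to $v$ is linear in $(J,W)$. We write it as
\begin{equation}\label{eq:HB}
(\nabla_\sigma F)^\perp=HJ+BW .
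\end{equation}
Thus $B$ is an endomorphism of $\NN$.

\begin{definition}[Thermostat curvature]\label{def:curv}
With $\mathcal R$ the Riemann tensor, define an endomorphism $R$ of $\NN$ by
\[
Ry=\mathcal R(y,v)v-Hy+\ip FyF+B'y .
\]
For orthonormal vectors $v,e$ set
\[
\KK(v,e)=\ip{Re}e+\tfrac14\bigl|Be-\ip{Be}e\,e\bigr|^2 .
\]
\end{definition}

\begin{remark}[Special cases]
\begin{enumerate}
\item For \eqref{eq:gauss} put $a=\ip Ev$. Then $HJ=(\nabla_JE)^\perp$ and $B=-a\,\mathrm{Id}$, and along orbits $\dot a=\ip{\nabla_vE}v+|F|^2$. Hence
\[
\KK(v,e)=K-\ip{\nabla_eE}e+\ip Fe^2-\ip{\nabla_vE}v-|F|^2,
\]
which is \eqref{eq:weyl}. The operator $R$ need not be symmetric.
\item For a magnetic flow, $F=\Omega v$ with $\Omega$ skew. Then $B$ and $B'$ are skew, and $\KK$ is the magnetic sectional curvature of \cite{Assenza}. For a surface with constant intensity $\mu$ it is $K+\mu^2$.
\end{enumerate}
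\end{remark}

\begin{remark}[Weyl connections]\label{rem:gauge}
Let $\varphi=\ip E\cdot$. The orbits of \eqref{eq:gauss} are the reparametrized geodesics of
\[
\widehat\nabla_XY=\nabla_XY+\varphi(X)Y+\varphi(Y)X-\ip XYE,
\]
and $\widehat K$ is the sectional curvature of this connection \cite{W2}. Every Weyl connection of the conformal class of $g$ has this form. The pair $(e^{2u}g,\varphi-du)$ gives the same connection and has curvature $e^{-2u}\widehat K$. So the sign of $\widehat K$ depends only on the connection, whereas \eqref{eq:old} depends on $g$.
\end{remark}

\subsection{Jacobi fields and their adjoints}

A \emph{Jacobi field} is the variation field of a family of orbits. We split it as $J=x\dot\ga+y$ with $y\perp\dot\ga$.

\begin{proposition}[Twist and Jacobi equations]
With $z=y'-By$, a Jacobi field satisfies
\begin{align}
\dot x&=\ip Fy,\label{eq:twist}\\
y'&=By+z,\qquad z'=-Ry.\label{eq:jacobi}
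\end{align}
\end{proposition}

\begin{proof}
Since orbits have unit speed, $W=\nabla_tJ=\nabla_\sigma\dot\ga$ is orthogonal to $\dot\ga$. Differentiating $x=\ip J{\dot\ga}$ gives \eqref{eq:twist}, and differentiating $J=x\dot\ga+y$ gives $W=xF+y'$. Commuting covariant derivatives and using \eqref{eq:HB} yields
\[
W'+\mathcal R(y,\dot\ga)\dot\ga=HJ+BW .
\]
For $J=\dot\ga$ this reads $F'=H\dot\ga+BF$. Subtracting $x$ times this identity leaves
\[
y''+\dot xF+\mathcal R(y,\dot\ga)\dot\ga=Hy+By' .
\]
By \eqref{eq:twist}, this is $(y'-By)'=-Ry$.
\end{proof}

The initial data $(x,y,z)$ identify $TT^1M$ with $\re\oplus\NN\oplus\NN$, and \eqref{eq:twist}, \eqref{eq:jacobi} describe $df_t$. The generator of the flow is $(1,0,0)$. The tangent space to a fiber of $\pi$ is $\{x=0,\ y=0\}$.

\begin{definition}[Adjoint Jacobi field]\label{def:adjoint}
An \emph{adjoint Jacobi field} is a field $q\perp\dot\ga$ along a complete orbit such that
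\begin{equation}\label{eq:adjoint}
q''+B^*q'+R^*q=0 .
\end{equation}
\end{definition}

By \eqref{eq:jacobi} and \eqref{eq:adjoint}, the nondegenerate pairing
\begin{equation}\label{eq:pairing}
\ip qz-\ip{q'}y
\end{equation}
is constant along orbits.

We write $\zeta=(q,q')$ and view \eqref{eq:adjoint} as a linear flow on $\NN\oplus\NN$. The quantity $\max_{[0,1]}|q|$ is a continuous norm on this bundle. By compactness,
\begin{equation}\label{eq:norm}
|\zeta(t)|\le C\max_{[t,t+1]}|q| .
\end{equation}
Here and below, $C$ and $\lambda$ are positive constants that depend only on the thermostat and may change from line to line.

\section{Thermostats with nonpositive curvature}\label{s:main}

\subsection{Convexity and the Anosov property}

For a Gaussian thermostat, $\widehat K\le0$ makes the length of $y$ convex in the affine parameter if length is measured with a $\widehat\nabla$-parallel norm. That norm can differ from $g$ by an exponentially large factor. For adjoint fields a form of convexity holds in the norm $g$ itself.

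\begin{lemma}[Convexity]\label{lem:convex}
Suppose \ref{T1}. Let $q$ be an adjoint Jacobi field and $Q=\ip q{q'}$.
\begin{enumerate}
\item If $Q(t_0)\ge0$, then $|q|$ is nondecreasing on $[t_0,\infty)$.
\item If $Q(t_0)\le0$, then $|q|$ is nonincreasing on $(-\infty,t_0]$.
\item If $|q|\equiv1$, then $\KK(\dot\ga,q)\equiv0$. For a Gaussian thermostat, also $q'\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:adjoint}, $\dot Q=|q'|^2-\ip{Bq}{q'}-\ip{Rq}q$. Where $q\ne0$, write $Bq=\beta q+m$ with $m\perp q$ and complete the square:
\begin{equation}\label{eq:Q}
\dot Q=-\beta Q+\bigl|q'-\tfrac12m\bigr|^2-\KK\bigl(\dot\ga,q/|q|\bigr)\,|q|^2 .
\end{equation}
Where $q=0$ we have $\dot Q=|q'|^2$. Thus $\dot Q\ge-C|Q|$ everywhere, with $C=\max\|B\|$.

So $e^{-Ct}Q$ is nondecreasing on any interval where $Q<0$, and $Q$ cannot pass from a nonnegative value to a negative one. Likewise $e^{Ct}Q$ is nondecreasing where $Q>0$, so $Q$ stays positive once it is positive. Since $2Q$ is the derivative of $|q|^2$, this proves (1) and (2).

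In (3), $Q\equiv0$, so the two nonnegative terms in \eqref{eq:Q} vanish. For a Gaussian thermostat, $m=0$.
\end{proof}

\begin{lemma}\label{lem:nobounded}
If \ref{T2}, then no nonzero solution $\zeta$ is bounded on $\re$.
\end{lemma}

\begin{proof}
Suppose $\zeta$ is bounded and $q(t_0)\ne0$. By Lemma~\ref{lem:convex}, $|q|$ is monotone and at least $|q(t_0)|$ on one of the half-lines that end at $t_0$. So it has a positive limit at the infinite end of that half-line. Choose times $t_j$ tending to this end such that $(\dot\ga(t_j),\zeta(t_j))$ converges. The limit is the initial condition of an adjoint Jacobi field of constant nonzero length, contrary to \ref{T2}.
\end{proof}

Let $A^s(v)$ and $A^u(v)$ be the subspaces of $\NN_v\oplus\NN_v$ whose solutions are bounded for $t\ge0$ and for $t\le0$, respectively. These families are invariant.

\begin{proposition}[Adjoint splitting]\label{prop:adjoint}
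If \ref{T2}, then $A^s$ and $A^u$ are complementary continuous subbundles of rank $n-1$. Solutions in $A^s$ satisfy $|\zeta(t)|\le Ce^{-\lambda t}|\zeta(0)|$ for $t\ge0$, and those in $A^u$ satisfy the same estimate in backward time. On both subbundles, $\zeta\mapsto q$ is an isomorphism onto $\NN$.
\end{proposition}

\begin{proof}
We argue for $A^s$. The case of $A^u$ is symmetric.

\emph{Uniform bound.} We claim that $|\zeta(t)|\le C|\zeta(0)|$ for $t\ge0$ on $A^s$. Otherwise there are solutions with $\sup_{t\ge0}|\zeta_j(t)|=1$ and $\zeta_j(0)\to0$. Pick $t_j\ge0$ with $|\zeta_j(t_j)|\ge1/2$. Then $t_j\to\infty$, and a limit point of $\zeta_j(t_j)$ contradicts Lemma~\ref{lem:nobounded}. The bound also shows that $A^s$ is a closed subset of $\NN\oplus\NN$.

\emph{Decay.} There is a $T>0$ with $|\zeta(T)|\le\frac12|\zeta(0)|$ on $A^s$. Otherwise there are solutions in $A^s$ with $|\zeta_j(0)|=1$ and $|\zeta_j(2j)|>1/2$. By the uniform bound, $1/(2C)\le|\zeta_j|\le C$ on $[0,2j]$. A limit point of $\zeta_j(j)$ again contradicts Lemma~\ref{lem:nobounded}. Iteration gives the exponential estimate.

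\emph{Rank.} For $\tau>0$, the solutions along $\ga_v$ with $q(\tau)=0$ form a space of dimension $n-1$. For each of them $|q|$ is nonincreasing on $(-\infty,\tau]$ by Lemma~\ref{lem:convex}(2). A limit point of these spaces as $\tau\to\infty$ has dimension $n-1$ and consists of solutions with $|q|$ nonincreasing on $\re$. By \eqref{eq:norm} it lies in $A^s(v)$.

So $A^s(v)$ and $A^u(v)$ both have dimension at least $n-1$. They intersect trivially by Lemma~\ref{lem:nobounded}. Hence they are complementary and of dimension $n-1$. A closed family of subspaces of constant dimension is continuous.

\emph{Projection.} If $\zeta\in A^s(v)$ has $q(0)=0$, then $|q|$ is nondecreasing on $[0,\infty)$ by Lemma~\ref{lem:convex}(1). It also tends to $0$, so $\zeta=0$.
\end{proof}

\begin{theorem}[Anosov property]\label{thm:anosov}
Suppose \ref{T1}. Then $f_t$ is Anosov if and only if \ref{T2} holds. In that case the weak stable and weak unstable subbundles are transverse to the fibers of $\pi$.
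\end{theorem}

\begin{proof}
Assume \ref{T2}. Let $G^s$ and $G^u$ be the annihilators of $A^s$ and $A^u$ under \eqref{eq:pairing}. They are complementary continuous subbundles of rank $n-1$, invariant under \eqref{eq:jacobi}.

The pairing of $G^s$ with $A^u$ is nondegenerate, uniformly so by compactness. Let $\xi=(y,z)$ be a solution in $G^s$ and let $t\ge0$. Choose a solution $\zeta$ in $A^u$ with $|\zeta(t)|=1$ whose pairing with $\xi$ is at least $|\xi(t)|/C$. Evaluating the pairing at time $0$ gives
\[
|\xi(t)|\le C|\zeta(0)|\,|\xi(0)|\le Ce^{-\lambda t}|\xi(0)| .
\]

The total twist is therefore finite, and we can set
\[
E^s=\Bigl\{(x,y,z)\Bigm|(y,z)\in G^s,\ x=-\int_0^\infty\ip{F}{y(t)}\,dt\Bigr\}.
\]
This is a continuous subbundle. By \eqref{eq:twist} it consists of the Jacobi fields over $G^s$ with $x(t)\to0$, so it is invariant. These fields have $x(t)=-\int_t^\infty\ip Fy$, so $E^s$ is contracted exponentially. Define $E^u$ from $G^u$ in the same way. Together with the flow direction, these subbundles form an Anosov splitting.

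A weak stable vector tangent to a fiber has the form $(0,0,z)$ with $(0,z)\in G^s$. Then $\ip qz=0$ for all $(q,q')\in A^s$, so $z=0$ by the last statement of Proposition~\ref{prop:adjoint}. The weak unstable case is the same.

Conversely, let $f_t$ be Anosov and let $q$ be an adjoint Jacobi field of constant length. By \eqref{eq:norm}, the pairing \eqref{eq:pairing} defines a bounded invariant field of covectors along the orbit. It vanishes on the flow direction. It vanishes on $E^s$ and $E^u$ because these are contracted in forward and backward time. So $q=0$.
\end{proof}

\subsection{Radial fields and the fundamental group}

For the rest of this section assume \ref{T2} and $n\ge3$. We lift the flow to $T^1\M$ and write $\Gamma=\pi_1(M)$. We use the standard facts about Anosov flows \cite{FH}: the invariant foliations have smooth leaves, strong leaves are copies of Euclidean space, and there is a local product structure. Everything we prove about stable leaves holds for unstable leaves with time reversed.

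\begin{lemma}[Radial fields]\label{lem:radial}
Each weak stable leaf in $T^1\M$ is the graph of a smooth unit vector field $Z$ on all of $\M$. Let $\psi_t$ be the flow of $Z$. There is a smooth function $h\colon\M\to\re$ such that
\begin{enumerate}
\item $h\circ\psi_t=h+t$ and $|dh|\le C$;
\item $|d\psi_t(w)|\le Ce^{-\lambda t}|w|$ for $w\in\ker dh$ and $t\ge0$;
\item $h^{-1}(0)$ is diffeomorphic to $\re^{n-1}$.
\end{enumerate}
The constants do not depend on the leaf.
\end{lemma}

\begin{proof}
The leaf has dimension $n$ and is complete in the induced Sasaki metric. By transversality and compactness, $|d\pi(\xi)|\ge|\xi|/C$ for its tangent vectors. So $\pi$ restricts to a covering map from the leaf to $\M$, which is a diffeomorphism because $\M$ is simply connected.

The strong stable leaves inside it project to a foliation of $\M$ by hypersurfaces. This foliation is invariant under $\psi_t$ and uniformly transverse to $Z$. Near any point, the flow time from one plaque is a smooth function that is constant on plaques. Any two such functions differ locally by a constant. They patch to a function $h$ on $\M$, which satisfies (1) and (2).

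By (1), the map $(p,t)\mapsto\psi_t(p)$ is a diffeomorphism $h^{-1}(0)\times\re\to\M$. So $h^{-1}(0)$ is connected and is the projection of a single strong stable leaf. This gives (3).
\end{proof}

Let $P_t(p)=\psi_{t-h(p)}(p)$ be the projection along $Z$ to $h^{-1}(t)$. Its derivative kills $Z$ and agrees with $d\psi_{t-h(p)}$ on $\ker dh$. Hence
\begin{equation}\label{eq:P}
\|d_pP_t\|\le Ce^{-\lambda(t-h(p))}\qquad\text{if }h(p)\le t .
\end{equation}

\begin{theorem}[Topology]\label{thm:topology}
If \ref{T2} and $n\ge3$, then $\M$ is diffeomorphic to $\re^n$, the group $\Gamma$ is word-hyperbolic, and the orbits in $\M$ are uniform quasigeodesics.
\end{theorem}

\begin{proof}
We have seen that $\M\cong h^{-1}(0)\times\re\cong\re^n$. Each orbit lies in a weak stable leaf, so Lemma~\ref{lem:radial}(1) gives
\[
|t-t'|/C\le d(\ga(t),\ga(t'))\le|t-t'| .
\]

For hyperbolicity it suffices to show that every smooth loop $c$ in $\M$ of length $L>0$ bounds a disk of area at most $CL$ \cite{Gromov}. Fix a radial field. For large $T$ consider the annulus
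\[
(\sigma,\tau)\mapsto\psi_\tau(c(\sigma)),\qquad 0\le\tau\le T-h(c(\sigma)).
\]
Split $\dot c$ into a multiple of $Z$ and a vector in $\ker dh$. Only the second part contributes to the area element, which is therefore at most $Ce^{-\lambda\tau}|\dot c|$. So the annulus has area at most $CL$.

Its other boundary curve is $P_T\circ c$, whose length tends to $0$ as $T\to\infty$ by \eqref{eq:P}. Since $M$ is compact, this curve bounds a disk whose area tends to $0$ as well.
\end{proof}

\begin{corollary}\label{cor:topology}
A closed manifold of dimension at least three with a Weyl connection of negative sectional curvature is aspherical, and its fundamental group contains no copy of $\mathbb Z^2$. In particular, it is not a torus. If it is an orientable 3-manifold, then it carries a hyperbolic metric.
\end{corollary}

\begin{proof}
Word-hyperbolic groups contain no $\mathbb Z^2$. A closed orientable 3-manifold that is covered by $\re^3$ and has no $\mathbb Z^2$ in its fundamental group is hyperbolic by the geometrization theorem.
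\end{proof}

\subsection{Boundary and visibility}

Let $\Minfty$ be the Gromov boundary of $\M$. By the Morse lemma \cite[Chapter~III.H]{BH}, each orbit has two distinct endpoints $e^\pm(v)=\ga_v(\pm\infty)$. The maps $e^\pm$ are continuous and $\Gamma$-equivariant.

We also use the following consequence of the Morse lemma. If the ends of a sequence of orbit segments, finite or infinite, converge to distinct boundary points $\eta$ and $\xi$, then these segments meet a fixed ball. After shifts of time, a subsequence converges to an orbit from $\eta$ to $\xi$.

\begin{lemma}\label{lem:leaf}
On a weak stable leaf, $e^+$ is a constant $\xi$, and $p\mapsto e^-(Z(p))$ is a homeomorphism $h^{-1}(0)\to\Minfty\smallsetminus\{\xi\}$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:P} along a path from $p$ to $p'$ gives $d(P_tp,P_tp')\to0$ as $t\to\infty$. So $e^+$ is constant.

Suppose $p,p'\in h^{-1}(0)$ have the same backward endpoint. Then there is a $D$ such that, for each $t\ge0$, a path of length at most $D$ joins $\psi_{-t}(p)$ to the orbit of $p'$. On this path $h\le-t+CD$. For large $t$, its image under $P_0$ joins $p$ to $p'$ and has length at most $CDe^{-\lambda(t-CD)}$. Hence $p=p'$, and the map is injective.

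Given $\eta\ne\xi$, choose points $p_j\in\M$ with $p_j\to\eta$. A subsequence of their forward $\psi$-orbits converges to an orbit from $\eta$ to $\xi$. The limit is tangent to $Z$, so the map is onto.

Finally, the $\psi$-orbits whose backward endpoints lie in a compact subset of $\Minfty\smallsetminus\{\xi\}$ all meet a fixed closed ball. The image of that ball under $P_0$ is compact. So the map is proper, and hence a homeomorphism.
\end{proof}

\begin{theorem}[Visibility]\label{thm:visibility}
If \ref{T2} and $n\ge3$, then $e^+\colon T^1_p\M\to\Minfty$ is a homeomorphism for each $p\in\M$. For distinct $\eta,\xi\in\Minfty$ there is exactly one orbit from $\eta$ to $\xi$, up to a shift of time.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:radial}(3) and~\ref{lem:leaf}, the compact metrizable space $\Minfty$ is the one-point compactification of $\re^{n-1}$. So it is an $(n-1)$-sphere.

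Let $v\ne w$ be sufficiently close vectors in $T^1_p\M$. The local product structure gives a vector $u$ in the weak unstable leaf of $v$ and the weak stable leaf of $w$. It is not on the orbit of $v$, because a weak stable leaf meets $T^1_p\M$ only once. By Lemma~\ref{lem:leaf} and its unstable version,
\[
e^+(w)=e^+(u)\ne e^+(v).
\]
Thus $e^+$ is a locally injective continuous map between $(n-1)$-spheres. By invariance of domain and compactness it is a covering map. Since $n\ge3$, it is a homeomorphism.

Each weak stable leaf meets $T^1_p\M$ exactly once, so exactly one leaf has forward endpoint $\xi$. By Lemma~\ref{lem:leaf}, exactly one of its orbits has backward endpoint $\eta$.
\end{proof}

\subsection{Axes, mixing and orbit-equivalence}

\begin{theorem}[Dynamics]\label{thm:dynamics}
If \ref{T2} and $n\ge3$, then
\begin{enumerate}
\item each nontrivial free homotopy class of $M$ contains exactly one closed orbit, possibly traversed several times;
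\item periodic vectors are dense in $T^1M$;
\item $f_t$ is topologically mixing;
\item $f_t$ is orbit-equivalent to the geodesic flow of any negatively curved metric on $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): The group $\Gamma$ is torsion-free because $M$ is aspherical. So each $\phi\ne1$ in $\Gamma$ has a repelling fixed point $\phi^-$ and an attracting fixed point $\phi^+$ in $\Minfty$. By uniqueness, $\phi$ preserves the orbit from $\phi^-$ to $\phi^+$, and it shifts this orbit by a positive time. Conversely, any orbit that $\phi$ shifts by a positive time has these endpoints.

(2): Since $\Gamma$ is nonelementary, the pairs $(\phi^-,\phi^+)$ are dense in $\Minfty\times\Minfty$ \cite[8.2.G]{Gromov}. Given $v\in T^1\M$, let such pairs converge to $(e^-(v),e^+(v))$. A subsequence of the corresponding orbits converges to an orbit with the endpoints of $\ga_v$. By Theorem~\ref{thm:visibility}, this is the orbit of $v$.

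(3): By (2) and the spectral decomposition, the flow is transitive. A transitive Anosov flow is topologically mixing or a suspension with constant roof function \cite{Plante}. In the second case there is a homomorphism $\pi_1(T^1M)\to\re$ that assigns to each closed orbit its period. Now $\pi_1(T^1M)=\Gamma$ because $n\ge3$. By (1), this homomorphism would be positive on both $\phi$ and $\phi^{-1}$, which is impossible.

(4): We use the averaging argument of \cite{Gromov3}. Let $g_t$ be the geodesic flow of the negatively curved metric. For $v\in T^1\M$, take the geodesic of that metric from $e^-(v)$ to $e^+(v)$. Let $\Psi(v)$ be its unit tangent vector at the point nearest to $\pi v$. Then $\Psi$ is continuous and equivariant, and
\[
\Psi(f_tv)=g_{c(v,t)}\Psi(v)
\]
for a continuous cocycle $c$. Since orbits are uniform quasigeodesics, there is a $T>0$ with $c(\cdot,T)\ge1$. Put
\[
\overline\Psi(v)=g_{r(v)}\Psi(v),\qquad r(v)=\frac1T\int_0^Tc(v,t)\,dt .
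\]
Then $t\mapsto\overline\Psi(f_tv)$ moves along the geodesic with speed $c(f_tv,T)/T\ge1/T$. By Theorem~\ref{thm:visibility}, $\overline\Psi$ is a continuous equivariant bijection. It descends to a homeomorphism between the compact unit tangent bundles that sends orbits to orbits.
\end{proof}

\begin{remark}
By \cite{BR}, such a thermostat has a unique equilibrium state for each H\"older potential. It also has a unique SRB measure, which gives the forward time averages of Lebesgue-almost every initial condition.
\end{remark}

\section{Nonpositive Weyl curvature versus nonnegative Riemannian curvature}\label{s:rigidity}

A constant field on a flat torus has $\widehat K=-|E_{\Pi^\perp}|^2\le0$. We show that there are no other examples when $n\ge3$. For $n=2$ the statement fails, since every divergence-free field on a flat torus has $\widehat K=0$.

\begin{theorem}[Rigidity]\label{thm:rigidity}
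If $n\ge3$, $K\ge0$ and $\widehat K\le0$, then $\nabla E=0$.
\end{theorem}

Write $\ip{\nabla_XE}Y=S(X,Y)+A(X,Y)$ with $S$ symmetric and $A$ skew. Put $\rho=|E|$ and $U=\{\rho>0\}$. On $U$ let $e=E/\rho$ and $s=S(e,e)=d\rho(e)$. Note that $\nabla E=0$ almost everywhere outside $U$.

The first step is a divergence argument of the kind used in \cite{W4}.

\begin{lemma}\label{lem:S}
On $U$ we have $\Ric(E,E)=0$ and $S=s\,(2e^\flat\otimes e^\flat-g)$.
\end{lemma}

\begin{proof}
Let $\Theta(\Pi)=\tr(S|_\Pi)+|E_{\Pi^\perp}|^2$. The hypotheses say that $\Theta\ge K\ge0$. The vector field $\rho^{n-2}E$ is $C^1$, and its divergence vanishes outside $U$. On $U$, with an orthonormal basis $e,e_2,\dots,e_n$,
\[
\dv(\rho^{n-2}E)=\rho^{n-2}\bigl((n-2)s+\dv E\bigr)=\rho^{n-2}\sum_{j=2}^n\Theta(e\wedge e_j).
\]
The left side has integral zero. So $\Theta(e\wedge y)=0$ for every unit vector $y\perp e$. This gives $K(e\wedge y)=0$ and $S(y,y)=-s$.

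For a unit vector $z\perp e$, choose a unit vector $y\perp e,z$. Then
\[
0\le\Theta\bigl((e\cos t+z\sin t)\wedge y\bigr)=2tS(e,z)+O(t^2),
\]
so $S(e,z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
On $U$ write $\nabla\rho=se+w$ with $w\perp e$. By Lemma~\ref{lem:S}, $\ip wz=A(z,e)$ for $z\perp e$. Hence
\[
\nabla_eE=se-w,\qquad|A|^2\ge2|w|^2,\qquad|S|^2=ns^2,\qquad\dv E=-(n-2)s .
\]
On $U$, the smooth field $Y=\nabla_EE-(\dv E)E$ therefore equals $\rho\bigl((n-1)se-w\bigr)$. The Bochner formula gives
\[
\dv Y=\Ric(E,E)+|S|^2-|A|^2-(\dv E)^2=-(n-1)(n-4)s^2-|A|^2 .
\]

For $\epsilon>0$ let $k=(\rho^2+\epsilon^2)^{-1/2}$ and $\theta=k^2\rho^2$, so $0<\theta<1$ on $U$. Then $dk(Y)=-k\theta\bigl((n-1)s^2-|w|^2\bigr)$. Integrating $\dv(kY)$ over $M$ and using $\theta|w|^2\le\frac12|A|^2$ gives
\begin{equation}\label{eq:weighted}
(n-1)\int_Uk\,(4-n-\theta)\,s^2=\int_Uk\,\bigl(|A|^2-\theta|w|^2\bigr)\ge\frac12\int_Uk\,|A|^2 .
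\end{equation}
For $n\ge4$ this forces $s=0$ and $A=0$ on $U$.

Let $n=3$. On $U$ we have
\[
|\nabla E|^2-|\nabla\rho|^2\ge S(e_2,e_2)^2+S(e_3,e_3)^2=2s^2 .
\]
With $\Delta=\tr\nabla^2$ it follows that
\[
\Delta(1/k)=k\bigl(\ip{\Delta E}E+|\nabla E|^2-\theta|\nabla\rho|^2\bigr)\ge2ks^2-|\Delta E|
\]
on $U$. Outside $U$ the function $1/k$ takes its minimum value, so $\Delta(1/k)\ge0$ there. Integrating gives $2\int_Uks^2\le\int_M|\Delta E|$. By monotone convergence, $s^2/\rho$ is integrable on $U$.

The integrand $k(1-\theta)s^2$ on the left of \eqref{eq:weighted} is at most $s^2/\rho$ and tends to $0$ pointwise as $\epsilon\to0$. So its integral tends to $0$. The right side of \eqref{eq:weighted} does not decrease as $\epsilon$ decreases, so $A=0$ on $U$. Then $w=0$, and the equality in \eqref{eq:weighted} gives $s=0$.

In all dimensions, then, $\nabla E=0$ almost everywhere, and hence everywhere.
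\end{proof}

\section{Examples}\label{s:examples}

We produce Weyl connections with $\widehat K<0$ for which \eqref{eq:old} fails for every metric in the conformal class. The idea is to weaken the curvature along a closed geodesic and to let the field push along it.

Take a closed hyperbolic manifold of dimension $n\ge3$ and an embedded tube of radius $r_0<1$ around a shortest closed geodesic $\ga$. In the tube the metric is $\cosh^2r\,dt^2+g_{\mathbb H^{n-1}}$, where $r$ is the distance from $\ga$.

Choose a smooth function $b>0$ on $[0,r_0]$ with $b=b(0)+r^4$ near $0$, with $b=\cosh r$ near $r_0$, and with $b''>0$ for $r>0$. For $0\le\delta\le\frac12$, replace $\cosh r$ in the metric by
\[
b_\delta=(1-\delta)b+\delta\cosh r .
\]
The eigenvalues of the curvature operator are $-b_\delta''/b_\delta$, $-b_\delta'\coth r/b_\delta$ and $-1$. So $K\le-c(\delta+r^2)$ in the tube, with $c>0$ independent of $\delta$.

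Let $\varphi=\epsilon\chi(r)\,dt$, where $\chi=1$ near $0$ and $\chi=0$ near $r_0$, and let $E$ be the dual vector field. Since $|\nabla dt|\le C_1b_\delta'$, we have $|\nabla E|\le C_2\epsilon(\delta+r^2)$, with constants independent of $\delta$ and $\epsilon$. Fix $0<\epsilon<c/(2C_2)$. By \eqref{eq:weyl}, $\widehat K\le0$ for all $\delta$, and $\widehat K<0$ for $\delta>0$. Along $\ga$, planes that contain $\dot\ga$ have $\widehat K=-\delta/b_\delta(0)$.

If \eqref{eq:old} held for some metric in the conformal class, then these planes would satisfy
\[
\Bigl|\int_\ga\varphi\Bigr|<2\int_\ga\sqrt{-\widehat K}\,ds .
\]
By Remark~\ref{rem:gauge}, neither side depends on the choice of metric in the class. The left side is a positive constant, and the right side tends to $0$ with $\delta$. So for small $\delta>0$ the criterion \eqref{eq:old} does not apply, while Theorems~\ref{thm:anosov} and~\ref{thm:dynamics} give a mixing Anosov flow.

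For $\delta=0$, the curve $\ga$ is an orbit along which $R=0$, so parallel normal fields solve \eqref{eq:adjoint}. This thermostat satisfies \ref{T1} but not \ref{T2}.

\begin{thebibliography}{EMR25}

\bibitem[As23]{Assenza} V. Assenza, \emph{Magnetic curvature and existence of a closed magnetic geodesic on low energy levels}, arXiv:2309.03159.

\bibitem[BR75]{BR} R. Bowen and D. Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. \textbf{29} (1975), 181--202.

\bibitem[BH99]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, Berlin, 1999.

\bibitem[DP07]{DP} N. S. Dairbekov and G. P. Paternain, \emph{Entropy production in Gaussian thermostats}, Comm. Math. Phys. \textbf{269} (2007), 533--543.

\bibitem[Eb73]{Eberlein} P. Eberlein, \emph{When is a geodesic flow of Anosov type? I}, J. Differential Geom. \textbf{8} (1973), 437--463.

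\bibitem[EMR25]{EM} J. Echevarr\'ia Cuesta and J. Marshall Reber, \emph{Thermostats without conjugate points}, preprint, 2025.

\bibitem[FH19]{FH} T. Fisher and B. Hasselblatt, \emph{Hyperbolic flows}, EMS Publishing House, Berlin, 2019.

\bibitem[GC95]{GC} G. Gallavotti and E. G. D. Cohen, \emph{Dynamical ensembles in stationary states}, J. Stat. Phys. \textbf{80} (1995), 931--970.

\bibitem[Gh84]{Ghys} \'E. Ghys, \emph{Flots d'Anosov sur les 3-vari\'et\'es fibr\'ees en cercles}, Ergodic Theory Dynam. Systems \textbf{4} (1984), 67--80.

\bibitem[Gg99]{Grognet} S. Grognet, \emph{Flots magn\'etiques en courbure n\'egative}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 413--436.

\bibitem[Gr87]{Gromov} M. Gromov, \emph{Hyperbolic groups}, Essays in group theory, Springer, New York, 1987, 75--263.

\bibitem[Gr00]{Gromov3} M. Gromov, \emph{Three remarks on geodesic dynamics and fundamental group}, Enseign. Math. \textbf{46} (2000), 391--402.

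\bibitem[HW26]{HW} B. Hasselblatt and J. Wang, \emph{Surfaces with nonpositive magnetic curvature}, arXiv:2608.13534.

\bibitem[Kl74]{Klingenberg} W. Klingenberg, \emph{Riemannian manifolds with geodesic flow of Anosov type}, Ann. of Math. \textbf{99} (1974), 1--13.

\bibitem[Ma77]{Mane} R. Ma\~n\'e, \emph{Quasi-Anosov diffeomorphisms and hyperbolic manifolds}, Trans. Amer. Math. Soc. \textbf{229} (1977), 351--370.

\bibitem[MP19]{MP} T. Mettler and G. P. Paternain, \emph{Holomorphic differentials, thermostats and Anosov flows}, Math. Ann. \textbf{373} (2019), 553--580.

\bibitem[Pl72]{Plante} J. F. Plante, \emph{Anosov flows}, Amer. J. Math. \textbf{94} (1972), 729--754.

\bibitem[PW08]{PW} P. Przytycki and M. P. Wojtkowski, \emph{Gaussian thermostats as geodesic flows of nonsymmetric linear connections}, Comm. Math. Phys. \textbf{277} (2008), 759--769.

\bibitem[SS74]{SS} R. J. Sacker and G. R. Sell, \emph{Existence of dichotomies and invariant splittings for linear differential systems I}, J. Differential Equations \textbf{15} (1974), 429--458.

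\bibitem[TW17]{TW} G. Tereszkiewicz and M. P. Wojtkowski, \emph{Homogeneous Weyl connections of non-positive curvature}, Ann. Global Anal. Geom. \textbf{51} (2017).

\bibitem[Wo00a]{W1} M. P. Wojtkowski, \emph{Magnetic flows and Gaussian thermostats on manifolds of negative curvature}, Fund. Math. \textbf{163} (2000), 177--191.

\bibitem[Wo00b]{W2} M. P. Wojtkowski, \emph{W-flows on Weyl manifolds and Gaussian thermostats}, J. Math. Pures Appl. \textbf{79} (2000), 953--974.

\bibitem[Wo02]{W3} M. P. Wojtkowski, \emph{Weyl manifolds and Gaussian thermostats}, Proceedings of the International Congress of Mathematicians (Beijing, 2002), Vol.~III, 511--523.

\bibitem[Wo05]{W4} M. P. Wojtkowski, \emph{Rigidity of some Weyl manifolds with nonpositive sectional curvature}, Proc. Amer. Math. Soc. \textbf{133} (2005), 3395--3402.

\bibitem[WL98]{WL} M. P. Wojtkowski and C. Liverani, \emph{Conformally symplectic dynamics and symmetry of the Lyapunov spectrum}, Comm. Math. Phys. \textbf{194} (1998), 47--60.

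\end{thebibliography}
\end{document}
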